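\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\defi}[1]{\emph{#1}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\trop}{\operatorname{trop}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\X}{\mathfrak X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\hD}{\widehat\Delta}

\title[Sharpness of the specialization inequality]{Sharpness of the
specialization inequality for tropical complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
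We prove that Cartwright's specialization inequality is an equality for all
sufficiently positive divisors on a degeneration whose components are tropical
compactifications of hyperplane arrangement complements. This gives a
Riemann--Roch formula in large degree for the Baker--Norine rank on such
complexes, in every dimension. We also prove equality for Calabi--Yau
degenerations, and show that tropical complexes compute the volume of any
divisor in residue characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}

If a curve degenerates to a union of rational curves, then Baker's
specialization inequality~\cite{baker} is an equality in large degree, because
the curve and its dual graph satisfy the same Riemann--Roch formula~\cite{bn}.
For a degeneration~$\X$ of any dimension, with general fiber~$X$, tropical
complex~$\Delta$, and affine locally closed strata, Cartwright~\cite{c-spec}
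proved that
\begin{equation}\label{eq:spec}
\dim H^0(X,\cO(D))\leq h^0(\Delta,\rho(D)).
\end{equation}
Here $\rho(D)$ is the specialization of the divisor~$D$, and the right side is
the size of the smallest set of rational points which lies on no member of the
tropical linear series. Beyond curves, there is no Riemann--Roch equality with
which to compute this number, and tropical linear series contain many divisors
which do not lift. In this paper, we show that \eqref{eq:spec} is nonetheless
sharp in every dimension.

\begin{thm}\label{t:linear}
Let $\X$ be a linear degeneration, and let $A$ be a positive divisor on~$\X$.
If $D$ is any divisor on~$X$, then for all sufficiently large~$m$,
\[
h^0(\Delta,\rho(mA+D))=\dim H^0(X,\cO(mA+D))=\chi(X,\cO(mA+D)).
\]
\end{thm}

A degeneration is \defi{linear} if each component of its special fiber is a
tropical compactification of the complement of a hyperplane arrangement. This
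generalizes the rationality of the components in the case of curves, and it
makes $\Delta$ a tropical manifold. A divisor is \defi{positive} if it is ample
and, on each stratum, is numerically a positive combination of the boundary
components. Precise definitions are in Section~\ref{s:complexes}. There is no
restriction on the characteristic, and the theorem applies, for instance, to
quotients of Bruhat--Tits buildings. We prove it in a form which allows a
horizontal boundary, and so it also covers varieties with smooth
tropicalization.

For Calabi--Yau degenerations, the components need not be linear and no large
multiple is needed.

\begin{thm}\label{t:cy}
Let $\X$ be a degeneration of residue characteristic~$0$ whose canonical class
is numerically trivial on the special fiber. If $A$ is a positive divisor
on~$\X$, then $h^0(\Delta,\rho(A))=\dim H^0(X,\cO(A))$.
\end{thm}

Some condition on the components is unavoidable, as one sees from a curve of
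positive genus with good reduction. However, the leading term can always be
recovered. Let $n=\dim X$, and put
\[
\vol(\Delta,\rho(D))=\limsup_{m\to\infty}\frac{h^0(\Delta,m\rho(D))}{m^n/n!}.
\]

\begin{thm}\label{t:volume}
Let $X$ be a smooth, geometrically connected, projective variety over $k((t))$,
where $k$ is algebraically closed of characteristic~$0$. For any divisor~$D$
on~$X$,
\[
\vol(X,D)=\inf\vol(\Delta,\rho(D)),
\]
where the infimum is over degenerations with affine locally closed strata,
over finite extensions of $k((t))$, of smooth birational modifications of~$X$.
If $D$ is ample, then, after a finite extension, $X$ itself has such a
degeneration with
\[
h^0(\Delta,m\rho(D))=\dim H^0(X,\cO(mD))+O(m^{n-1}).
\]
\end{thm}

All three theorems require an upper bound for $h^0(\Delta,\rho(D))$, that is, a
set of points which no tropical divisor in the class can contain. We find these
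points by constructing a piecewise linear function, which we call a
\defi{barrier}. A function in the linear series can be raised by a constant
until it touches the barrier from below. The barrier is designed so that the set
of contact then includes one of the chosen points, and convexity keeps the
divisor away from that point.

Barriers behave like Euler characteristics. They can be glued over the
components of the special fiber, and on each component they are subadditive
with respect to restriction to a boundary divisor. By subtracting boundary
divisors in a suitable order, we reduce Theorem~\ref{t:linear} to multiples of
the log canonical class of a hyperplane arrangement. For these, we build a
barrier from the matroid polytope, using the unimodularity of its edge
directions. We never need to lift a tropical divisor.

The closest earlier results are those of Sumi, who computed $h^0$ on tropical
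tori~\cite{sumi1} and on smooth tropical toric surfaces~\cite{sumi2}. In those
cases, the linear series is described globally by theta functions or monomials.
Cartwright showed that \eqref{eq:spec} is sharp for the multiples of an elliptic
pencil on a quartic surface, and conjectured a Riemann--Roch lower bound in
dimension~$2$~\cite[Sec.~3]{c-spec}. Tsutsui~\cite{tsutsui} related the
Riemann--Roch number of a transverse divisor to the topology of its complement,
conjecturally in dimensions above~$2$, and complementary regions also appear in
our Proposition~\ref{p:canonical}. Volumes of divisors on tropical curves are
studied in~\cite{bkv}. Among our methods, the gluing of barriers is modeled on
the non-special divisors which Baker and Norine attach to an ordering of the
vertices, and restriction to the boundary is a tropical form of the Horace
method~\cite{hirschowitz}. We do not obtain a Riemann--Roch formula for all
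divisors, and we make no claims about complexes which do not lift.

Section~\ref{s:complexes} sets up tropical complexes in the presence of a
boundary. Section~\ref{s:series} states the general form of
Theorems~\ref{t:linear} and~\ref{t:cy} and gives applications. Barriers are
developed in Section~\ref{s:barriers}, and are constructed for hyperplane
arrangements in Section~\ref{s:arrangements}. The main theorems are proved in
Section~\ref{s:proof}.

\section{Tropical complexes of pairs}\label{s:complexes}

We fix a discrete valuation ring~$R$ with algebraically closed residue
field~$k$. A \defi{degeneration} is a regular scheme~$\X$, flat and projective
over~$R$, whose special fiber~$\X_0$ is a reduced simple normal crossing divisor
and whose general fiber~$X$ is geometrically connected of dimension $n\geq1$.
Line bundles are written additively, and $\equiv$ denotes numerical equivalence.

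A \defi{pair} $(Y,B)$ is a smooth projective variety over~$k$ with a simple
normal crossing divisor $B=\sum C_i$. Its \defi{strata}~$C_s$ are the components
of the intersections of the~$C_i$, including $Y$ itself. We write $I_s$ for the
set of~$i$ with $C_s\subset C_i$, and $D_s$ for the union of the strata properly
contained in~$C_s$. Then $(C_s,D_s)$ is again a pair, and $C_s\setminus D_s$ is
a \defi{locally closed stratum}. The \defi{cone complex} $\Sigma(Y,B)$ has a
cell $\RR_{\geq0}^{I_s}$ for each stratum. Its coordinates~$x_i$ extend by zero
to the whole complex. A \defi{boundary divisor} is a real combination
$E=\sum a_iC_i$, and we put $x_E=\sum a_ix_i$.

A \defi{semistable pair} $(\X,H)$ is a degeneration with a horizontal
divisor~$H$, possibly empty, such that $\X_0+H$ has simple normal crossings. We
write $C_v$ for the components of~$\X_0$ and count only the strata which lie
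in~$\X_0$. The complex~$\hD$ of $(\X,H)$ is the slice $\sum_vx_v=1$ of the cone
complex of $\X_0+H$. When $H$ is empty, this is the dual complex.

For both kinds of pairs, we always assume that the locally closed strata are
affine. Every cell is then a face of a \defi{facet}, meaning a cell whose
stratum is a point. A \defi{ridge} is a cell~$r$ whose stratum~$C_r$ is a curve.
For a real divisor class~$L$, we put $\rho(L)=\sum_r(L\cdot C_r)[r]$.

A \defi{PL function} is a continuous, piecewise affine function with integral
slopes. Inside a facet, its divisor $\div(\phi)$ is the usual corner locus, with
convex corners counted positively. Near a general point of a ridge~$r$, we can
write $\phi=c+\sum_{i\in I_r}a_ix_i+\sum_fa_fx_f$. Here, $f$ runs over the
facets containing~$r$, and $x_f$ is the coordinate of~$f$ which vanishes on~$r$,
extended by zero. The multiplicity of $\div(\phi)$ at this point is
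\begin{equation}\label{eq:mult}
\sum_{i\in I_r}a_i\,(C_i\cdot C_r)+\sum_fa_f .
\end{equation}
On the dual complex of a degeneration, these are the definitions
of~\cite{c-complexes}. We call $\phi$ \defi{$L$-effective} if
$\div(\phi)+\rho(L)\geq0$. Such a function is locally convex on each facet. We
will use the following properties.
\begin{enumerate}
\item[(a)] We have $\div(x_E)=\rho(E)$ for every boundary divisor~$E$.
\item[(b)] Near the interior of a cell~$s$, the complex is the product of~$s$
and $\Sigma(C_s,D_s)$. A function pulled back from the second factor is
$L$-effective if and only if it is $L|_{C_s}$-effective on that factor. For a
vertex~$v$ of~$\hD$, the whole open set $\{x_v>0\}$ is identified in this way
with an open subset of $\Sigma(C_v,D_v)$.
\item[(c)] The sum $\div(\phi)+\rho(L)$ is unchanged if we pass to a unimodular
subdivision and pull $L$ back to the associated toroidal modification.
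\end{enumerate}
The first two are immediate from~\eqref{eq:mult}. For the third, a new ridge
inside a facet gives a contracted toric curve, for which \eqref{eq:mult} is the
usual measure of the corner. A new ridge inside a ridge~$r$ gives a curve
mapping isomorphically to~$C_r$, and the projection formula applies. Compare
\cite[Sec.~4]{c-spec}.

\begin{defn}
A real divisor class on a pair $(Y,B)$ is \defi{positive} if it is ample and,
on each stratum~$C_s$ of positive dimension, it is numerically equivalent to a
combination of all the components of~$D_s$ with strictly positive coefficients.
A class on a semistable pair is positive if it is positive on each $(C_v,D_v)$.
\end{defn}

Positivity is preserved by restriction to strata. The existence of a positive
class forces the locally closed strata to be affine.

\begin{defn}
Let $T=\Gm^{\ell+1}/\Gm$ be the torus of~$\PP^\ell$, and let $U\neq\emptyset$ be
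its intersection with a linear subspace. Let $\Sigma$ be a unimodular fan with
support $\trop(U)$. A pair is \defi{linear} if it is isomorphic to the closure
of such a~$U$ in the toric variety of~$\Sigma$, together with the complement
of~$U$. A semistable pair, or a degeneration, is linear if each $(C_v,D_v)$ is
linear.
\end{defn}

For any such fan, the closure of~$U$ is smooth, proper, and transverse to the
torus orbits~\cite{tevelev,lq}, and its cone complex is~$\Sigma$. Its
intersection with an orbit is the quotient of an initial degeneration of~$U$ by
a subtorus. This is a product of a torus and of arrangement complements, and so
the strata of a linear pair are linear.

A horizontal boundary can be traded for extra components in the special fiber.

\begin{lem}\label{l:truncate}
Let $(\X,H)$ be a semistable pair. Blowing up centers in the special fiber
produces a degeneration with affine locally closed strata whose tropical
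complex~$\Delta$ triangulates the subset of~$\hD$ where $x_i\leq1$ for all
horizontal~$i$. An $L$-effective function on~$\Delta$ is non-increasing in each
horizontal coordinate, and it is $L$-effective in the sense of~$\hD$ where all
of these coordinates are less than~$1$.
\end{lem}

\begin{proof}
For each component~$C_i$ of~$H$ in turn, list the current components of the
special fiber, and blow up their intersections with~$C_i$ one after another,
always taking strict transforms. The special fiber stays reduced, and $\hD$
undergoes stellar subdivisions at points with $x_i=1$. In the end, every vertex
has $x_i\in\{0,1\}$, and a cell containing the ray in direction~$e_i$ has all of
its vertices in $\{x_i=1\}$. Thus the bounded cells fill the stated subset.

Let $s$ be a bounded cell, and let $J$ be the set of horizontal~$i$ with $x_i=1$
on~$s$. Once we forget~$H$, the locally closed stratum of~$s$ is the union of
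those of the cells $s+\RR_{\geq0}^{J'}$ for $J'\subset J$. The interiors of
these cells lie in a single open cell of~$\hD$. So the union is a bundle over a
locally closed stratum of $(\X,H)$, whose fiber is the product of a torus
and~$\mathbb A^J$. It is therefore affine.

By~(c), divisors on $\Delta$ and~$\hD$ agree where the horizontal coordinates
are less than~$1$. On a ridge in $\{x_i=1\}$, formula~\eqref{eq:mult}
for~$\Delta$ computes the corner of the extension of~$\phi$ which is constant in
$x_i\geq1$. The multiplicity is thus $-\partial\phi/\partial x_i$, and
monotonicity follows by convexity.
\end{proof}

We call $\Delta$ the \defi{tropical complex} of $(\X,H)$. If $H$ is empty, it is
the tropical complex of~$\X$.

\section{Linear series}\label{s:series}

Let $L$ be a line bundle on~$\X$. Following~\cite{c-spec}, $h^0(\Delta,\rho(L))$
is the least cardinality of a set of rational points of~$\Delta$ which is not
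contained in the support of $\div(\phi)+\rho(L)$ for any $L$-effective~$\phi$.
By~(a), it depends only on~$L|_X$. Since the locally closed strata are affine,
the inequality~\eqref{eq:spec} holds by \cite[Thm.~1.1]{c-spec}.
Theorems~\ref{t:linear} and~\ref{t:cy} are the case $H=\emptyset$ of the
following statement.

\begin{thm}\label{t:pairs}
Let $(\X,H)$ be a semistable pair with tropical complex~$\Delta$, and let $A$ be
a positive line bundle. Then
\[
h^0(\Delta,\rho(L))=\dim H^0(X,L)=\chi(X,L)
\]
in each of the following cases:
\begin{enumerate}
\item The pair is linear, and $L=mA+D$, where $D$ is any line bundle and $m$ is
sufficiently large.
\item The field~$k$ has characteristic~$0$, the class $K_{\X}+H$ is numerically
trivial on~$\X_0$, and $L=A$.
\end{enumerate}
\end{thm}

\begin{ex}
Let $U$ be a subvariety of a torus over the fraction field of~$R$ whose
tropicalization is smooth, meaning locally a Bergman fan with weights~$1$. After
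a ramified extension, $\trop(U)$ is a subcomplex of a regular unimodular
decomposition of the ambient space. The closure of~$U$ in the corresponding
toric scheme, together with its horizontal toric boundary, is a linear
semistable pair; see \cite{kp,hk,ikmz}. An ample class on a projective toric
variety is a positive combination of all the toric divisors. So any ample line
bundle on the toric scheme restricts to a positive one, and
Theorem~\ref{t:pairs} says that the tropical $h^0$ of its large multiples is the
Hilbert polynomial of the general fiber.
\end{ex}

\begin{ex}\label{ex:rr}
Let $\X$ be a linear degeneration of surfaces. All strata are rational, so
$\chi(\cO_X)=\chi(\Delta)$, and $\rho(K_\X)$ is Cartwright's canonical
divisor~$K_\Delta$. The Picard group of each component is generated by its
boundary, so intersection numbers on $X$ and~$\Delta$ agree by
\cite[Thm.~1.1]{c-complexes}. For $E=\rho(mA+D)$ as in Theorem~\ref{t:linear},
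we get
\[
h^0(\Delta,E)=\frac{\deg E\cdot(E-K_\Delta)}{2}+\chi(\Delta).
\]
The right side is the lower bound for $h^0(\Delta,E)+h^0(\Delta,K_\Delta-E)$
conjectured in~\cite{c-spec}.
\end{ex}

\begin{ex}
Let $F$ be a local field whose residue field has $q$ elements. Let $\Delta$ be
the quotient of the Bruhat--Tits building of $\mathrm{PGL}_{n+1}(F)$ by a
sufficiently small cocompact lattice. It is the dual complex of a degeneration
with ample canonical class, whose components are copies of the wonderful
compactification of the arrangement of all $\mathbb F_q$-hyperplanes
in~$\PP^n$~\cite{mustafin,ito}. This degeneration is linear, and its canonical
class is positive by Lemma~\ref{l:positive} below. Suppose that $n=2$ and that
$\Delta$ has $V$ vertices. Then $K_\Delta$ is $q-1$ times the sum of the edges,
and $K_X^2=9\chi(\cO_X)$~\cite{mumford}. So, for large~$m$,
\[
h^0(\Delta,mK_\Delta)=\frac{V(q-1)^2(q+1)}{3}\binom{3m-1}{2}.
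\]
\end{ex}

\section{Barriers}\label{s:barriers}

We say that $\phi$ \defi{touches} $\beta$ at~$z$ if $\phi\leq\beta$ near~$z$ and
$\phi(z)=\beta(z)$. The first two lemmas let us move a point at which this
happens.

\begin{lem}\label{l:slide}
Let $\phi$ and $\beta$ be PL functions, with $\phi$ convex on each facet near~$z$,
and suppose that $\phi$ touches $\beta$ at~$z$. Let $V$ be the tangent space of
the open cell containing~$z$.
\begin{enumerate}
\item There is an integral linear function~$w$ on~$V$ such that
$w(\xi)\leq\beta(z+\xi)-\beta(z)$ for small $\xi\in V$. Whenever equality holds,
$\phi(z+\xi)=\beta(z+\xi)$.
\item If $\beta$ has constant derivative in the direction $\xi\in V$ near~$z$,
then $\phi$ has the same constant derivative near~$z$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), let $w$ be the slope of an affine piece of $\phi|_{z+V}$ at~$z$. By
convexity, $\phi(z)+w(\xi)\leq\phi(z+\xi)\leq\beta(z+\xi)$. For~(2), the germ of
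$\phi-\phi(z)$ on each facet is a sublinear function~$\psi$. If $c$ is the
derivative of~$\beta$, then $\psi(t\xi)\leq ct$ for all real~$t$. Hence
$\psi(y+t\xi)\leq\psi(y)+ct$, and replacing $(y,t)$ by $(y+t\xi,-t)$ gives
equality.
\end{proof}

The next lemma is a maximum principle. For surfaces, a related statement is in
\cite[Sec.~2]{c-surfaces}.

\begin{lem}\label{l:maximum}
Let $(Y,B)$ be a pair with a positive class~$A$, and let $\Theta\geq0$ be a
boundary divisor. Suppose that a PL function~$\phi$ touches~$0$ at the origin of
$\Sigma=\Sigma(Y,B)$ and that $\div(\phi)\geq\rho(\Theta)$. Then $\Theta=0$, and
$\phi=0$ near the origin. Moreover, any PL function with effective divisor is
constant near each of its local maxima in~$\Sigma$.
\end{lem}

\begin{proof}
The last statement follows from the first, applied to a stratum, by
Lemma~\ref{l:slide}(2) and~(b). We prove the first by induction on $d=\dim Y$,
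the case $d=0$ being trivial.

Extend the germ of~$\phi$ homogeneously. Choose a unimodular subdivision on
whose cones it is linear, and let $\pi\colon Y'\to Y$ be the associated
modification. Then $\phi-x_\Theta=x_E$ for a boundary divisor $E\leq0$ on~$Y'$,
and $E$ has non-negative degree on every $1$-dimensional stratum. Each stratum
of~$Y'$ maps onto a stratum of~$Y$, so the restriction of $\pi^*A$ to it is
numerically equivalent to an effective boundary divisor. It follows that
$(\pi^*A)^{d-1}$ is numerically a non-negative combination of $1$-dimensional
strata. Thus $\pi_*E\cdot A^{d-1}\geq0$, and since $A$ is ample, $\pi_*E=0$.

This means that $\Theta=0$ and that $\phi$ vanishes on the rays of~$\Sigma$. By
induction, $\phi$ vanishes near any non-zero point of a ray. So $\phi$ attains
its maximum in the interior of each facet, and it is zero by convexity.
\end{proof}

\begin{defn}\label{d:barrier}
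Let $L$ be a line bundle on a pair $(Y,B)$, and let $\beta$ be a PL function on
$\Sigma=\Sigma(Y,B)$. A closed subset~$Z$ of~$\Sigma$, or of an open subset
of~$\Sigma$, is a \defi{contact set} for $(L,\beta)$ if, near each of its
points, it has the form $\{\phi=\beta\}$ for a locally defined $L$-effective
function $\phi\leq\beta$.

A \defi{barrier} for~$L$ is a PL function~$\beta$ on~$\Sigma$, together with a
finite set~$\cP$ of rational points in the interiors of facets, such that:
\begin{enumerate}
\item[(i)] For some~$N>0$ and every~$i$, $\beta$ is independent of~$x_i$ on
$\{x_i\geq N\}$.
\item[(ii)] The function $\beta$ is affine near each point of~$\cP$.
\item[(iii)] Every non-empty contact set for $(L,\beta)$ in~$\Sigma$
meets~$\cP$.
\end{enumerate}
We let $b(Y,L)$ be the infimum of the cardinalities of such sets~$\cP$.
\end{defn}

A barrier need not be convex. If $Y$ is a point, then $b(Y,L)=1$.

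\begin{lem}\label{l:negative}
Every non-empty contact set for $(L,0)$ contains the origin. Suppose that $(Y,B)$
has a positive class and that $\rho(L+\Theta)\leq0$ for a boundary divisor
$\Theta\geq0$. Then $b(Y,L)\leq1$, and $b(Y,L)=0$ unless $\Theta=0$ and
$\rho(L)=0$.
\end{lem}

\begin{proof}
By Lemma~\ref{l:slide}(2), a contact set~$Z$ for $(L,0)$ contains the closure of
every open cone that it meets, which proves the first statement. If
$Z\neq\emptyset$, then the function~$\phi$ defining it at the origin has
$\div(\phi)\geq-\rho(L)\geq\rho(\Theta)$. Lemma~\ref{l:maximum} gives $\phi=0$
and $\Theta=0$. Hence $\rho(L)=0$ and $Z=\Sigma$. So $\beta=0$ is a barrier,
with one point in this case and no points otherwise.
\end{proof}

\begin{lem}\label{l:extend}
Let $\beta$ satisfy condition~{\rm(i)}, let $J$ be a set of indices, and let $Z$
be a contact set for $(L,\beta)$ in the open set where $x_i<3N$ for $i\in J$.
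Let $\tau\colon\Sigma\to\Sigma$ replace $x_i$ by $\min(x_i,2N)$ for $i\in J$.
Then $\tau^{-1}(Z)$ is a contact set in~$\Sigma$.
\end{lem}

\begin{proof}
Suppose that $\tau(y)\in Z$. The points $y$ and~$\tau(y)$ lie in the same open
cone, and they differ only in coordinates which exceed~$N$ at both. By
Lemma~\ref{l:slide}(2), the function defining~$Z$ near~$\tau(y)$ is independent
of all the coordinates which exceed~$N$ there. Its translate to~$y$ therefore
defines $\tau^{-1}(Z)$.
\end{proof}

The next two propositions are counterparts of the additivity of Euler
characteristics.

\begin{prop}\label{p:restrict}
If $C$ is a component of~$B$, then
\[
b(Y,L)\leq b(Y,L-C)+b(C,L|_C).
\]
\end{prop}

\begin{proof}
Let $x$ be the coordinate of~$C$. Then $\{x>0\}=\Sigma'\times\RR_{>0}$, where
$\Sigma'$ is the cone complex of~$C$. Let $(\beta_1,\cP_1)$ and $(\beta',\cP')$
be barriers for $L-C$ and~$L|_C$. Choose $N$ so that both satisfy~(i) and
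$\cP_1\subset\{x<N\}$. Both functions are bounded, so for a large constant~$c$
we can define
\[
\beta=\begin{cases}
\beta_1-x&\text{if }x\leq3N,\\
\max(\beta_1-x,\ \beta'-c)&\text{if }x\geq N.
\end{cases}
\]
The two terms in the maximum agree along the graph of a bounded function
$t\colon\Sigma'\to(3N,\infty)$. Fix a rational number $x_0>\sup t$, and put
$\cP=\cP_1\cup(\cP'\times\{x_0\})$. Conditions (i) and~(ii) hold.

Let $Z$ be a non-empty contact set for $(L,\beta)$. On the ray
$\{y\}\times(N,\infty)$, the function~$\beta$ has slope~$-1$ before~$t(y)$ and
slope~$0$ afterwards. By Lemma~\ref{l:slide}(2), if $Z$ meets one of these two
open intervals, then it contains that interval. If $Z$ contains the point
between them, then the function~$w$ of Lemma~\ref{l:slide}(1) has slope $-1$
or~$0$, and so $Z$ meets one of the intervals. Therefore, $Z$ meets either
$\{x=x_0\}$ or $\{x\leq2N\}$.

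In the first case, the functions defining~$Z$ along $\{x=x_0\}$ are independent
of~$x$. By~(b), the slice of~$Z$ at~$x_0$ is a non-empty contact set for
$(L|_C,\beta')$, and so it meets~$\cP'$. In the second case, note that $\phi$ is
$L$-effective exactly when $\phi+x$ is $(L-C)$-effective. So $Z\cap\{x<3N\}$ is
a contact set for $(L-C,\beta_1)$. Its extension by Lemma~\ref{l:extend} is
non-empty, and hence meets~$\cP_1$. Since $\tau$ fixes~$\cP_1$, the set~$Z$
meets~$\cP_1$ as well.
\end{proof}

\begin{prop}\label{p:glue}
Let $L$ be a line bundle on a semistable pair $(\X,H)$. Number the components
of~$\X_0$ as $C_1,\dots,C_\nu$, and put $L_v=(L-\sum_{w>v}C_w)|_{C_v}$. Then
\[
h^0(\Delta,\rho(L))\leq\sum_{v=1}^\nu b(C_v,L_v).
\]
\end{prop}

\begin{proof}
Choose barriers $(\beta_v,\cP_v)$ for the~$L_v$, and an~$N$ which works for all
of them and exceeds all coordinates of their points. Barriers can be rescaled,
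replacing $\beta_v(x)$ by $\epsilon\beta_v(x/\epsilon)$ for a rational
$\epsilon>0$. So, with $\delta=1/(4\nu)$, we may assume that
$|\beta_v|<\delta/8$ and $3N<\delta/2$. We regard $\cP_v$ as a subset
of~$\Delta$ using~(b). In this proof, $u$, $v$, and~$w$ index components
of~$\X_0$. Define
\[
g_v=\beta_v-v\delta-\sum_{w>v}x_w\quad\text{on }\{x_v>0\},
\qquad\beta=\max_{x_v>0}g_v .
\]

We claim that $g_v<\beta$ wherever $0<x_v<\delta/2$. If some $u<v$ has $x_u>0$,
then for the largest such~$u$ we have $g_v-g_u<-\delta+x_v+\delta/4<0$.
Otherwise, for the largest~$u$ with $x_u>0$, we have
$g_v-g_u<\nu\delta-(1-x_v)+\delta/4<0$. This proves the claim. In particular,
$\beta$ is continuous, and it equals~$g_v$ on the set~$U_v$ where all
coordinates other than~$x_v$ are less than~$3N$.

Now let $\phi$ be $L$-effective on~$\Delta$. After adding a constant, we have
$\phi\leq\beta$, and $Z=\{\phi=\beta\}$ contains a point~$z$. We move $z$
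inside~$Z$ in three steps.

First, $\phi$ is non-increasing in each horizontal coordinate by
Lemma~\ref{l:truncate}, while $\beta$ is independent of that coordinate once it
exceeds~$N$. So we may assume that the horizontal coordinates of~$z$ are at
most~$2N$. We will not change them again.

Second, let $v_0<\dots<v_j$ be the indices attaining the maximum in~$\beta(z)$.
Their coordinates exceed~$N$ by the claim. Vary these coordinates slightly,
keeping their sum fixed, and let $t_i$ be the change in
$x_{v_i}+\dots+x_{v_j}$. Then $t_1,\dots,t_j$ are integral coordinates for the
variation, the $\beta_{v_i}$ do not change, and $\beta$ changes by
$\max(-t_1,\dots,-t_j,0)$. An integral linear function bounded by this maximum
is one of its $j+1$ terms. By Lemma~\ref{l:slide}(1), we can move $z$ to a point
of~$Z$ where a single~$g_v$ attains the maximum.

Third, suppose that $x_w(z)>2N$ for some $w\neq v$. Decrease $x_w$ to~$2N$ while
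increasing~$x_v$ at the same rate. Along this segment, every~$\beta_u$ is
constant and every difference $g_v-g_u$ is non-decreasing. So $\beta=g_v$ near
the segment, which lies in~$Z$ by Lemma~\ref{l:slide}(2). After doing this for
each~$w$, all coordinates of~$z$ other than~$x_v$ are at most~$2N$.

The function $\phi+v\delta+\sum_{w>v}x_w$ is $L_v$-effective, so $Z\cap U_v$ is
a contact set for $(L_v,\beta_v)$. Its extension by Lemma~\ref{l:extend}
contains~$z$, and so $Z$ contains a point $p\in\cP_v$. By
Lemma~\ref{l:slide}(2), $\phi$ is affine near~$p$, which is in the interior of a
facet of~$\hD$. Therefore, $\div(\phi)+\rho(L)$ does not contain
$\bigcup_v\cP_v$.
\end{proof}

\section{Hyperplane arrangements}\label{s:arrangements}

In this section, $(Y,B)$ is a linear pair of dimension~$d$ with a positive
class, and $\omega=K_Y+B$. We keep the notation $U\subset T$ and~$\Sigma$, and
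write $z_0,\dots,z_\ell$ for the homogeneous coordinates. Let
$M\subset\ZZ^{\ell+1}$ be the character lattice of~$T$. Each $u\in M_\RR$ has a
boundary divisor~$(u)$, with $x_{(u)}=\langle u,\cdot\rangle$. The Picard group
of~$U$ is trivial, its units are constant multiples of characters, and $Y$ is
rational. Hence every line bundle is given by an integral boundary divisor, and
the numerically trivial boundary divisors are exactly the~$(u)$.

For each basis $I=\{i_0,\dots,i_d\}$ of the matroid of~$U$, let $\omega_I$ be
the wedge product of the forms $d\log(z_{i_j}/z_{i_0})$. These forms
generate~$\omega$, because $Y$ is transverse to the torus orbits. Fix a
basis~$I_0$, let $\Omega$ be the divisor of~$\omega_{I_0}$ as a section
of~$\omega$, and let $u_I\in M$ be the difference of the indicator vectors of
$I$ and~$I_0$. Then $\omega_I$ is a constant multiple of
$z^{-u_I}\omega_{I_0}$, and its divisor is the effective boundary divisor
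$\Omega_I=\Omega-(u_I)$. No stratum lies in all the~$\Omega_I$. Thus $x_\Omega$
is the restriction to~$\Sigma$ of
\[
g(y)=\max_I\,\langle u_I,y\rangle .
\]
The convex hull~$P$ of the~$u_I$ is a translate of the matroid polytope. Its
only lattice points are its vertices, and its edges are parallel to the
\defi{roots} $e_i-e_j$~\cite{ggms}. Let $M'\subset M_\RR$ be the span of~$P$.
The integral vectors orthogonal to~$M'$ are generated by the indicator vectors
of the connected components of the matroid.

\begin{lem}\label{l:positive}
The positive classes on~$Y$ form an open cone, which is preserved by adding
non-negative multiples of~$\omega$. On any linear pair, $\omega$ is positive if
it is ample.
\end{lem}

\begin{proof}
Openness holds because every class on every stratum is represented by a boundary
divisor. The class~$\omega$ is nef and, on each stratum, is represented by the
restriction of some~$\Omega_I$, which gives the second assertion. Finally, if a
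component of~$B$ appears in no~$\Omega_I$, then its ray is orthogonal to~$M'$.
The corresponding one-parameter subgroup preserves~$U$, and its orbits are
contracted by the morphism defined by the~$\omega_I$. So, if $\omega$ is ample,
the average of the~$\Omega_I$ has support~$B$. The same applies to each stratum,
by adjunction.
\end{proof}

We will change fans using the following fact. For a real boundary divisor~$E$,
the cohomology of $\lfloor E\rfloor$ depends only on the function~$x_E$, and not
on the unimodular fan on which it is linear. Indeed, a unimodular refinement
gives a toroidal modification~$\pi$, and
$R\pi_*\cO(\lfloor\pi^*E\rfloor)=\cO(\lfloor E\rfloor)$ by Demazure vanishing
for $\QQ$-divisors \cite[Sec.~9.3]{cls}. Here, we can make $E$ rational by
increasing its coefficients slightly.

One available fan is the \defi{fine fan}, whose cones are those cones of the
braid arrangement $\{y_i=y_j\}$ which lie in $\trop(U)$~\cite{ak}. It gives the
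wonderful compactification. On that variety, the line bundle of any lattice
polytope with edges parallel to roots has no higher cohomology
\cite[Thm.~A]{efl}. Applying this to $-aP$, we get
\begin{equation}\label{eq:vanishing}
\chi(Y,a\omega)=\dim H^0(Y,a\omega)\qquad\text{for all integers }a\geq0 .
\end{equation}

\begin{prop}\label{p:canonical}
For every integer $a\geq1$, we have $b(Y,a\omega)\leq\chi(Y,a\omega)$.
\end{prop}

\begin{proof}
Choose $\gamma_1,\dots,\gamma_a$ in the dual of~$M_\RR$ whose coordinates, taken
together, are linearly independent over~$\QQ$. Put
\[
G(y)=\sum_{j=1}^ag(y-\gamma_j),\qquad\beta=(G-ag)|_\Sigma .
\]
On~$\Sigma$, each difference $g(y-\gamma_j)-g(y)$ has the form
$\max_I(c_I-x_{\Omega_I})$. Some $x_{\Omega_I}$ vanishes on any given cone, so
the terms involving~$x_i$ do not contribute when $x_i$ is large. This gives
condition~(i).

For $u\in M$, let $R_u$ be the set of points of $\trop(U)$ at which $G$, as a
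function on the ambient space, is differentiable with gradient~$u$. We call the
non-empty sets~$R_u$ \defi{regions}. They are open in $\trop(U)$. Let $\cP$
consist of one rational point from each region, chosen in the interior of a
facet. Then (ii) holds.

We first count the regions, using tropical independence~\cite{jp}. Write
$G=\langle u,\cdot\rangle+c_u$ on~$R_u$. Each such~$u$ is a sum of $a$ vertices
of~$P$, so $z^{-u}\omega_{I_0}^a$ is a section of~$a\omega$. Suppose that these
sections satisfy a linear relation, and among its terms choose~$u$ with $c_u$
minimal. For $y\in R_u$ and any other term~$u'$, we have
$\langle u,y\rangle+c_u>\langle u',y\rangle+c_{u'}$, and so
$\langle u,y\rangle>\langle u',y\rangle$. The initial form of the relation
at~$y$ is then a monomial, which is impossible for $y\in\trop(U)$.
By~\eqref{eq:vanishing}, $\#\cP\leq\chi(Y,a\omega)$.

Next, each region is connected. Since the edges of~$P$ are parallel to roots,
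$R_u$ is cut out of $\trop(U)$ by inequalities $y_i-y_j<c$. Both these
inequalities and $\trop(U)$ are preserved by coordinatewise minima, so $R_u$ is
tropically convex in the sense of~\cite{ds}. Two of its points $y$ and~$y'$ are
joined inside it by the path $\min(y+t(1,\dots,1),y')$.

Now let $Z$ be a non-empty contact set. Locally, $Z=\{\psi=G\}$, where
$\psi=\phi+ag$ has effective divisor and $\psi\leq G$. On a region, $\div(G)=0$,
so $Z\cap R_u$ is open by Lemma~\ref{l:maximum}. Thus $Z$ contains every region
that it meets, and it remains to show that it meets one.

Let $z\in Z$, and let $V$ be the span of the open cone of the fine fan which
contains~$z$. Let $Q_j$ be the face of~$P$ on which $z-\gamma_j$ is maximal, let
$W_j$ be the linear space parallel to~$Q_j$, and put $Q=Q_1+\dots+Q_a$. For
small~$\xi$,
\[
G(z+\xi)-G(z)=\max_{q\in Q}\,\langle q,\xi\rangle .
\]
The sum $W_1+\dots+W_a+V^\perp$ is direct. Otherwise, there would be rational
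vectors $w_j\in W_j$, not all zero, with $\sum w_j\in V^\perp$. Since
$\langle w_j,z-\gamma_j\rangle=0$ and $z\in V$, this would give
$\sum\langle w_j,\gamma_j\rangle=0$, contrary to our choice. Moreover, each
summand has a basis of roots, and linearly independent roots generate a
saturated sublattice of~$M$. So the components of an integral vector in this
direct sum are integral.

By~(c), we may apply Lemma~\ref{l:slide}(1) to $\psi$ and~$G$ on the fine fan.
Extend the resulting linear function to an element $w\in M$. It is bounded
on~$V$ by the support function of~$Q$, so $w\in q_1+\dots+q_a+V^\perp$ for some
$q_j\in Q_j$. Subtracting a vertex of each~$Q_j$ and using the previous
paragraph, we see that each~$q_j$ is a lattice point, and hence a vertex. Thus
$q=\sum q_j$ is a vertex of~$Q$. Restriction to~$V$ is injective on~$Q$, so there
is a small $\xi\in V$ whose maximum on~$Q$ is attained only at~$q$. Then $z+\xi$
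lies in a region, and it lies in~$Z$ by Lemma~\ref{l:slide}(1).
\end{proof}

When the matroid is disconnected, we also need to treat some twists
of~$a\omega$.

\begin{lem}\label{l:twist}
Let $a$ be an integer, let $u\in M_\RR\setminus(M+M')$, and put
$L=\lfloor a\Omega+(u)\rfloor$. Then $b(Y,L)=\chi(Y,L)=0$.
\end{lem}

\begin{proof}
Some connected component of the matroid has an indicator vector~$\lambda$ with
$c=\langle u,\lambda\rangle\notin\ZZ$. We have $U\cong\Gm\times U'$, where
$\lambda$ is the cocharacter of the first factor, and $g$ is invariant under
translation by~$\RR\lambda$. For a product fan, the compactification is
$\PP^1\times Y'$. The round-down is then an exterior product whose first factor
has degree $\lfloor c\rfloor+\lfloor-c\rfloor=-1$. Hence $\chi(Y,L)=0$.

Suppose that $(L,0)$ has a non-empty contact set. By Lemma~\ref{l:negative}, it
contains the origin, and so there is a homogeneous $L$-effective function
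$\phi\leq0$. Then $\psi=\phi+x_L$ is a PL function with effective divisor, and
$\psi\leq ag+\langle u,\cdot\rangle$. Using the product fan, we see that $\psi$
is convex on a general line parallel to~$\lambda$. On that line, it is bounded
above by an affine function of slope~$c$, so it has slope~$c$. This contradicts
integrality, and so $0$ is a barrier with no points.
\end{proof}

\section{Proofs of the main theorems}\label{s:proof}

We call a line bundle~$L$ on a pair $(Y,B)$ \defi{tight} if
$b(Y,L)\leq\chi(Y,L)$. Every line bundle on a point is tight. By
Proposition~\ref{p:restrict}, if $L-C$ and $L|_C$ are tight, then so is~$L$. The
following lemma tells us the order in which to subtract the components of~$B$.
We say that a line bundle~$L$ \defi{rounds} a real class~$\alpha$ if
$L+\Theta\equiv\alpha$ for a boundary divisor with $0\leq\Theta\leq B$.

\begin{lem}\label{l:descent}
Let $0\leq\Theta\leq B$, and let $F$ be a boundary divisor all of whose
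coefficients are positive. Suppose that, for each component~$C$ of~$B$ and each
$0\leq s<1$, every line bundle on~$C$ which rounds $(L+\Theta-sF)|_C$ is tight.
If $L+\lfloor\Theta-F\rfloor$ is tight, then $L$ is tight.
\end{lem}

\begin{proof}
As $s$ increases from $0$ to~$1$, we maintain a line bundle~$L'$ and a divisor
$0\leq\Theta'\leq B$ with $L'+\Theta'=L+\Theta-sF$, starting from $(L,\Theta)$.
Whenever a component~$C$ has coefficient~$0$ in~$\Theta'$ at a time $s<1$, we
replace $(L',\Theta')$ by $(L'-C,\Theta'+C)$. Simultaneous replacements are made
in any order. Just before a replacement, $L'|_C$ rounds $(L+\Theta-sF)|_C$, so
it is tight. At $s=1$, the coefficients of~$\Theta'$ lie in $[0,1)$, so
$L'=L+\lfloor\Theta-F\rfloor$. Now apply Proposition~\ref{p:restrict} to the
finitely many replacements in reverse order.
\end{proof}

\begin{prop}\label{p:tight-linear}
For each linear pair $(Y,B)$, there is an~$a_0$ with the following property. If
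$a\geq a_0$ is an integer and $A$ is a positive real class, then every line
bundle which rounds $a\omega+A$ is tight.
\end{prop}

\begin{proof}
We use induction on the dimension. Let $a_1\geq1$ be an integer which has the
stated property for all the components of~$B$. Note that $\omega$ restricts to
their log canonical classes. Since $P$ spans~$M'$, we can choose $a_0>a_1$ such
that $M+M'=M-(a-a_1)P$ for all $a\geq a_0$.

Suppose that $L+\Theta\equiv a\omega+A$. Represent $L$ by an integral boundary
divisor, and $A$ by a boundary divisor~$F$ with positive coefficients. Then
\[
L+\Theta-F=a\Omega+(u)
\]
for some $u\in M_\RR$. If $u\notin M+M'$, then $L+\lfloor\Theta-F\rfloor$ is
tight by Lemma~\ref{l:twist}. Since $L+\Theta-sF\equiv a\omega+(1-s)A$, the
inductive hypothesis and Lemma~\ref{l:descent} show that $L$ is tight.

If $u\in M+M'$, then after changing $L$ by the divisor of a character, we have
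$-u\in(a-a_1)P$. So $(a-a_1)\Omega+(u)$ is effective, and
$F'=F+(a-a_1)\Omega+(u)$ has positive coefficients. We have
$L+\Theta-F'=a_1\Omega$, which is tight by Proposition~\ref{p:canonical}.
Moreover,
\[
L+\Theta-sF'\equiv a_1\omega+(1-s)\bigl(A+(a-a_1)\omega\bigr),
\]
and the last term is positive for $s<1$ by Lemma~\ref{l:positive}. So
Lemma~\ref{l:descent} applies with $F'$ in place of~$F$.
\end{proof}

\begin{prop}\label{p:tight-cy}
Suppose that $k$ has characteristic~$0$ and that $K_Y+B\equiv0$. Then every line
bundle which rounds a positive class is tight.
\end{prop}

\begin{proof}
Represent the positive class $L+\Theta$ by a boundary divisor~$F$ with positive
coefficients. By induction on the dimension and Lemma~\ref{l:descent}, it is
enough to show that $L'=L+\lfloor\Theta-F\rfloor$ is tight. We have
$L'\equiv-\Theta'$, where the coefficients of~$\Theta'$ lie in $[0,1)$. For small
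$\epsilon>0$,
\[
L'\equiv K_Y+(B-\Theta'-\epsilon F)+\epsilon F,
\]
where the middle term has coefficients in $[0,1)$ and the last term is ample. By
Kawamata--Viehweg vanishing, $\chi(Y,L')=\dim H^0(Y,L')\geq0$. If
$\Theta'\neq0$, then $b(Y,L')=0$ by Lemma~\ref{l:negative}. If $\Theta'=0$, the
same vanishing applies to~$\cO_Y$, and so
$\chi(Y,L')=\chi(Y,\cO_Y)=1\geq b(Y,L')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pairs}]
The line bundles~$L_v$ of Proposition~\ref{p:glue} are the graded pieces of a
filtration of~$L|_{\X_0}$. By flatness, $\sum_v\chi(C_v,L_v)=\chi(X,L)$.

In case~(1), $L_v-a_0\omega$ is positive for large~$m$ by
Lemma~\ref{l:positive}, so each~$L_v$ is tight by
Proposition~\ref{p:tight-linear}. In case~(2), $L_v$ rounds $A|_{C_v}$, so it is
tight by Proposition~\ref{p:tight-cy}. In both cases, \eqref{eq:spec} and
Proposition~\ref{p:glue} give
\[
\dim H^0(X,L)\leq h^0(\Delta,\rho(L))\leq\sum_vb(C_v,L_v)\leq\chi(X,L).
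\]
In case~(1), the two ends are equal for large~$m$ by Serre vanishing. In
case~(2), they are equal by Kawamata--Viehweg vanishing, because
$L-K_X-(1-\epsilon)H\equiv L+\epsilon H$ is ample on~$X$ for small $\epsilon>0$.
\end{proof}

For the last theorem, we restrict along a flag of complete intersections, as in
the construction of Okounkov bodies. We write $t_+=\max(t,0)$.

\begin{proof}[Proof of Theorem~\ref{t:volume}]
The infimum is at least $\vol(X,D)$ by~\eqref{eq:spec}. Fix $\epsilon>0$. After
a finite extension and a birational modification, there is an ample class~$A$
with
\begin{equation}\label{eq:fujita}
(D\cdot A^{n-1})_+^n\,/\,(A^n)^{n-1}<\vol(X,D)+\epsilon .
\end{equation}
Indeed, if $D$ is big, then it has Fujita approximations $D=A+E$ with
$A^n\to\vol(X,D)$ and $E\cdot A^{n-1}\to0$ \cite[Thm.~4.1]{bdpp}. If $D$ is not
big, we first add an ample class to make it big and of small volume. If $D$ is
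ample, we take $A=D$, and the left side of~\eqref{eq:fujita} is exactly~$D^n$.

We may replace $A$ by a multiple. Apply semistable reduction~\cite{kkms} to the
closure of~$X$ in the embedding given by~$A$. After a finite extension, this
gives a degeneration~$\X$ to which a multiple of~$A$ extends as an ample line
bundle, again denoted by~$A$. We can assume that $A$ and all the $A\pm C_v$ are
very ample. Let $H$ consist of $n+1$ general members of each of these linear
systems. By Bertini's theorem, $\X_0+H$ has simple normal crossings.

For any stratum~$C_s$, each of the systems has a chosen member not
containing~$C_s$. Using the relations $A=C_v+(A-C_v)$ and
$2A=(A+C_v)+(A-C_v)$, we see that every component of~$D_s$ appears in an
effective boundary divisor representing $A|_{C_s}$. By averaging, $A$ is
positive. We take $\Delta$ to be the tropical complex of $(\X,H)$.

Fix a component $Y=C_v$, and let $Y=Y_0\supset\dots\supset Y_{n-1}$ be the
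strata cut out by $n-1$ of the chosen members of~$|A|$. For any line bundle~$L$
and large~$a$, we have $b(Y_j,L-aA)=0$ by Lemma~\ref{l:negative}. So
Proposition~\ref{p:restrict} gives
$b(Y_j,L)\leq\sum_{a\geq0}b(Y_{j+1},L-aA)$. On the curve~$Y_{n-1}$, subtracting
boundary points gives $b(Y_{n-1},L)\leq(\deg L+1)_+$ in the same way. Therefore,
\begin{equation}\label{eq:flag}
b(Y,L)\leq\sum_{a_1,\dots,a_{n-1}\geq0}
\Bigl(L\cdot A^{n-1}\cdot Y-(a_1+\dots+a_{n-1})\,A^n\cdot Y+1\Bigr)_+ .
\end{equation}

Let $\lambda=(D\cdot A^{n-1})/A^n$, computed on~$X$. The matrix with entries
$-C_v\cdot C_w\cdot A^{n-1}$ is the Laplacian of a connected weighted graph, so
its image consists of all vectors with sum zero. Hence there is a
$\QQ$-divisor~$E$ supported on~$\X_0$ such that the closure~$\overline D$
satisfies $(\overline D+E)\cdot A^{n-1}\cdot C_v=\lambda A^n\cdot C_v$ for
all~$v$. For $L=m\overline D+\lfloor mE\rfloor$, the bound~\eqref{eq:flag}
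becomes
\[
b(C_v,L_v)\leq\frac{(\lambda_+m)^n}{n!}\,A^n\cdot C_v+O(m^{n-1}).
\]
Summing over~$v$ and using Proposition~\ref{p:glue}, we get
\[
h^0(\Delta,m\rho(D))\leq\frac{m^n}{n!}\,\lambda_+^nA^n+O(m^{n-1}).
\]
Since $\lambda_+^nA^n$ is the left side of~\eqref{eq:fujita}, this proves the
formula for the volume. If $D$ is ample, then $\lambda_+^nA^n=D^n$, and the last
statement follows from~\eqref{eq:spec} and asymptotic Riemann--Roch on~$X$.
\end{proof}

\begin{thebibliography}{GGMS87}

\bibitem[AK06]{ak} F.~Ardila and C.~Klivans, \emph{The Bergman complex of a
matroid and phylogenetic trees}, J. Combin. Theory Ser. B \textbf{96} (2006).

\bibitem[Bak08]{baker} M.~Baker, \emph{Specialization of linear systems from
curves to graphs}, Algebra Number Theory \textbf{2} (2008).

\bibitem[BN07]{bn} M.~Baker and S.~Norine, \emph{Riemann--Roch and Abel--Jacobi
theory on a finite graph}, Adv. Math. \textbf{215} (2007).

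\bibitem[BKV26]{bkv} A.~M. Botero, A.~K\"uronya, and E.~Vital, \emph{Asymptotic
behavior of tropical rank functions}, arXiv:2604.11166.

\bibitem[BDPP13]{bdpp} S.~Boucksom, J.-P. Demailly, M.~P\u{a}un, and
T.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and
varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013).

\bibitem[Car13]{c-complexes} D.~Cartwright, \emph{Tropical complexes},
arXiv:1308.3813.

\bibitem[Car15a]{c-surfaces} D.~Cartwright, \emph{Combinatorial tropical
surfaces}, arXiv:1506.02023.

\bibitem[Car15b]{c-spec} D.~Cartwright, \emph{A specialization inequality for
tropical complexes}, arXiv:1511.00650.

\bibitem[CLS11]{cls} D.~Cox, J.~Little, and H.~Schenck, \emph{Toric varieties},
Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem[DS04]{ds} M.~Develin and B.~Sturmfels, \emph{Tropical convexity}, Doc.
Math. \textbf{9} (2004).

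\bibitem[EFL25]{efl} C.~Eur, A.~Fink, and M.~Larson, \emph{Vanishing theorems
for combinatorial geometries}, arXiv:2510.05207.

\bibitem[GGMS87]{ggms} I.~Gelfand, M.~Goresky, R.~MacPherson, and V.~Serganova,
\emph{Combinatorial geometries, convex polyhedra, and Schubert cells}, Adv.
Math. \textbf{63} (1987).

\bibitem[HK12]{hk} D.~Helm and E.~Katz, \emph{Monodromy filtrations and the
topology of tropical varieties}, Canad. J. Math. \textbf{64} (2012).

\bibitem[Hir85]{hirschowitz} A.~Hirschowitz, \emph{La m\'ethode d'Horace pour
l'interpolation \`a plusieurs variables}, Manuscripta Math. \textbf{50} (1985).

\bibitem[IKMZ19]{ikmz} I.~Itenberg, L.~Katzarkov, G.~Mikhalkin, and I.~Zharkov,
\emph{Tropical homology}, Math. Ann. \textbf{374} (2019).

\bibitem[Ito05]{ito} T.~Ito, \emph{Weight-monodromy conjecture for $p$-adically
uniformized varieties}, Invent. Math. \textbf{159} (2005).

\bibitem[JP14]{jp} D.~Jensen and S.~Payne, \emph{Tropical independence I: Shapes
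of divisors and a proof of the Gieseker--Petri theorem}, Algebra Number Theory
\textbf{8} (2014).

\bibitem[KP11]{kp} E.~Katz and S.~Payne, \emph{Realization spaces for tropical
fans}, in Combinatorial aspects of commutative algebra and algebraic geometry,
Abel Symp. 6, Springer, 2011.

\bibitem[KKMS73]{kkms} G.~Kempf, F.~Knudsen, D.~Mumford, and B.~Saint-Donat,
\emph{Toroidal embeddings I}, Lecture Notes in Math. 339, Springer, 1973.

\bibitem[LQ11]{lq} M.~Luxton and Z.~Qu, \emph{Some results on tropical
compactifications}, Trans. Amer. Math. Soc. \textbf{363} (2011).

\bibitem[Mum79]{mumford} D.~Mumford, \emph{An algebraic surface with $K$ ample,
$(K^2)=9$, $p_g=q=0$}, Amer. J. Math. \textbf{101} (1979).

\bibitem[Mus78]{mustafin} G.~A. Mustafin, \emph{Nonarchimedean uniformization},
Math. USSR-Sb. \textbf{34} (1978).

\bibitem[Sum18]{sumi1} K.~Sumi, \emph{Tropical theta functions and Riemann--Roch
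inequality for tropical Abelian surfaces}, arXiv:1809.10987.

\bibitem[Sum21]{sumi2} K.~Sumi, \emph{Riemann--Roch inequality for smooth
tropical toric surfaces}, arXiv:2105.12216.

\bibitem[Tev07]{tevelev} J.~Tevelev, \emph{Compactifications of subvarieties of
tori}, Amer. J. Math. \textbf{129} (2007).

\bibitem[Tsu24]{tsutsui} Y.~Tsutsui, \emph{The complement of tropical curves in
moderate position on tropical surfaces}, arXiv:2403.19576.

\end{thebibliography}

\end{document}
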